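\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\eps}{\varepsilon}

\title{Nearly Optimal Deterministic Online Steiner Tree Leasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Steiner tree leasing, terminals of a weighted graph are requested over time, and each must be connected to a root at the time of its request. Edges are obtained through leases of $L$ types, each with its own duration and price. For $k$ distinct terminals, the best known deterministic competitive ratio is $O(L\log k)$, and the best lower bound is $\Omega(L+\log k)$. We give a deterministic polynomial-time algorithm with competitive ratio $O(L+\log k\cdot(\log\log k)^{2+o(1)})$. This is optimal once $L$ slightly exceeds $\log k$, and it is within a factor $(\log\log k)^{2+o(1)}$ of optimal for every $L$.
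\end{abstract}

\section{Introduction}

In the \textbf{online Steiner tree} problem, terminals of a weighted graph are revealed one at a time, and each must be joined to a root by edges that are bought permanently. Imase and Waxman~\cite{IW91} proved that the optimal competitive ratio for $k$ terminals is $\Theta(\log k)$. The difficulty is spatial: the algorithm does not know which route will pass near the future terminals.

Meyerson's \textbf{parking permit} problem~\cite{Mey05} isolates a temporal difficulty. A single resource is needed at unpredictable times, and it can be leased under $L$ contracts of different durations and prices. Meyerson showed that the optimal ratio is $\Theta(L)$ for deterministic algorithms and $\Theta(\log L)$ for randomized ones. Coester and Turoczy~\cite{CT26} recently proved that the deterministic ratio is exactly $L$.

This work concerns \textbf{online Steiner tree leasing}, in which both difficulties are present. Every edge can be leased under $L$ contracts, and a requested terminal needs a path to the root whose edges are all currently leased. Meyerson~\cite{Mey05} introduced the problem, in its more general Steiner forest form. He gave a randomized $O(\log L\log n)$-competitive algorithm for $n$-vertex graphs, which embeds the graph into a random tree~\cite{FRT04} and solves a parking permit problem on each tree edge. Bienkowski, Kraska, and Schmidt~\cite{BKS17} later gave a deterministic $O(L\log k)$-competitive algorithm, where $k$ is the number of distinct terminals.

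Both guarantees \emph{multiply} the temporal loss by the spatial one. The known deterministic lower bound, $\Omega(L+\log k)$, only \emph{adds} them: its terms come from the special cases of a single edge and of a single permanent lease. Bienkowski, Kraska, and Schmidt left open the problem of closing this gap.

\subsection{Our Results}

We show that the additive bound is the right one, up to a doubly logarithmic factor in its second term.

\begin{theorem}\label{thm:main}
Online Steiner tree leasing with $L$ lease types and $k$ distinct terminals has a deterministic polynomial-time algorithm with competitive ratio
\[
O\bigl(L+\log k\cdot(\log\log k\cdot\log\log\log k)^2\bigr).
\]
The algorithm does not need to know $k$.
\end{theorem}

Thus the deterministic competitive ratio is $\Theta(L)$ whenever $L\ge \log k\cdot(\log\log k)^3$. In this range, a general graph is asymptotically no harder than a single edge. For smaller $L$ we do not close the gap completely: a factor of at most $(\log\log k)^{2+o(1)}$ remains. For example, at $L=\log k$ the ratio improves from $O(\log^2k)$ to $\log k\cdot(\log\log k)^{2+o(1)}$. The bound of~\cite{BKS17} remains the better one only for $L\le(\log\log k)^{2+o(1)}$. Our ratio does not depend on the size of the graph, its edge lengths, or the number of requests.

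\begin{remark}
The same ratio holds in the prize-collecting version, where a request may be rejected for a penalty. See Appendix~\ref{app:penalties}.
\end{remark}

\subsection{Related Work}

Anthony and Gupta~\cite{AG07} related offline leasing to multistage stochastic optimization and obtained an $O(L)$-approximation for Steiner tree leasing. Online leasing has also been studied for facility location~\cite{NW13,AKMMP16} and set cover~\cite{AKMMP16}.

\paragraph{Techniques that we build on.}
Our algorithm leases a path once enough demand has accumulated in a ball around the request. Rules of this kind appear in online rent-or-buy network design~\cite{AAB04,Umb15}, in online facility location~\cite{Fot08}, and in the algorithm of~\cite{BKS17}. Letting one dual variable pay toward all lease types at once is the primal-dual approach to leasing~\cite{NW13,CT26}. Dividing the analysis into phases according to the distance from a point of the optimum to the online solution follows Fotakis~\cite{Fot08}. The reduction to nested time intervals is due to Meyerson~\cite{Mey05}. Finally, Gupta, Ravi, and Sinha~\cite{GRS07} showed that in two-stage stochastic Steiner tree, the first-stage edges may be assumed to be connected to the root at a constant-factor loss. Theorem~\ref{thm:measures} below serves a similar purpose for $L$ stages.

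\subsection{Technical Overview}

Suppose that a request arrives at a vertex $v$. For each lease type $\ell$, let $\rho_\ell$ be the distance from $v$ to the terminals already connected by leases of type at least $\ell$. The request chooses a dual value $y$ and deposits credit at $v$ for every type. When the type-$\ell$ credit near $v$ covers a path of length $\rho_\ell$, we lease that path. If every type receives credit $y$, the total cost is at most $L$ times the total dual value $Y$.

\paragraph{The Barrier.}
With this rule, $Y$ can be as large as $\log k\cdot\OPT$. As in the lower bound of~\cite{IW91}, an adversary can reveal one path of the optimum at $\log k$ successively finer scales. At each scale, the algorithm collects the full price of the path again before committing to a long lease. To avoid this, we must lease more eagerly at the finer scales. However, we do not know which lease type the optimum uses, and we cannot afford to be eager for all $L$ types.

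\paragraph{Step 1: Choosing the Rates.}
We give type $\ell$ a credit of $w_\ell\, y$. The rate $w_\ell$ is roughly $\beta$ times the number of times that $\rho_\ell$ has halved during the current type-$\ell$ period, where $\beta=(\log\log k)^{2+o(1)}$. The $i$-th refinement of a path then needs only a $1/(\beta i)$ fraction of the dual value that its first purchase needed, and these fractions have a bounded sum.

These rates are affordable because the periods are nested. A distance scale that a long period has already passed cannot be passed again by a short period that starts later. We count progress with a small lag, so that the rates of different types essentially telescope. A counting argument over the terminals then shows that only $O(\log k)$ scales matter, whatever the edge lengths are.

\paragraph{Step 2: Bounding the Dual Value.}
To prove $Y=O(\OPT)$, we would like to charge each request to a type $\ell$ for which the optimum leases length $\Omega(\rho_\ell)$ within distance $\rho_\ell/16$ of $v$. Such a type need not exist. The radii $\rho_\ell$ increase with $\ell$, whereas the optimum may use long leases near $v$ and short leases farther away.

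We therefore treat the edges of the optimum as mass and redistribute it. If there is little type-$\ell$ mass in the ball that matters for type $\ell$, then the optimum crosses this ball mostly with other types. The mass of shorter types can then pay to copy the type-$\ell$ mass down to those types. Copying continues until some type has enough mass at its own radius. Most of the work lies in bounding the cost of the copies, since the radii change over time.

\subsection{Outline}

Section~\ref{sec:prelim} defines the problem and reduces it to nested intervals. Section~\ref{sec:credit} describes the credit procedure for arbitrary rates. Section~\ref{sec:alg} chooses the rates and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We are given a connected undirected graph with positive edge lengths, a root $r$, and $L$ lease types with durations $D_\ell>0$ and prices $C_\ell>0$. Leasing an edge with type $\ell$ at time $t$ costs $C_\ell$ times its length and makes it available during $[t,t+D_\ell)$. Requests arrive one by one, in nondecreasing order of time. A request $u$ specifies a vertex $v_u$, which must immediately be connected to $r$ by available edges. Let $T$ be the set of all requested vertices, called \emph{terminals}, and let $k=|T|$. We write $\ALG$ for the cost of the algorithm and $\OPT$ for the optimal offline cost. Logarithms are base $2$, and inside asymptotic notation they are taken to be at least $1$.

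\paragraph{Intervals.}
Let $\Gamma=2^{10}$. Following~\cite{Mey05}, round every duration down to a power of $2$ and every price up to a power of $\Gamma$. Then repeatedly delete a type if another one lasts at least as long and costs no more. After renumbering, the durations are strictly increasing and
\[
C_{\ell+1}\ge\Gamma C_\ell .
\]
An \emph{interval of level $\ell$} is a time interval $I=[iD_\ell,(i+1)D_\ell)$ with $i\in\mathbb Z$, and its price is $C_I=C_\ell$. We only allow edges to be leased for such intervals.

Each original lease is covered by three intervals, so these changes increase the optimum by a factor of at most $3\Gamma$. Conversely, a lease for an interval containing the current time is implemented by an original lease that starts now and costs no more. We therefore work in this model throughout.

The intervals form a laminar family. An \emph{ancestor} of $J$ is an interval strictly containing $J$. We only consider the finitely many intervals that contain a request, and write $u\in I$ if request $u$ arrives during $I$. The level-$\ell$ interval containing $u$ is $I_\ell(u)$. The \emph{moments} of $I$ are the instants just before and just after each of its requests is served. The first and last of them are the \emph{start} and \emph{end} of $I$. The \emph{arrival} of $u$ is the moment just before $u$ is served.

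\paragraph{Balls and Measures.}
We regard each edge as a line segment of its length, and extend the shortest-path metric $d$ to all points on edges. The closed ball of radius $s$ around $x$ is $B(x,s)$. The \emph{scale} of $s>0$ is $\lfloor\log s\rfloor$, and the scale of $0$ is $-\infty$. The total mass of a measure $\mu$ is $|\mu|$. All our measures have piecewise constant density along the edges.

\section{A Credit Procedure}\label{sec:credit}

Each interval $I$ has a set $S_I$ of \emph{sites}, initially empty. It also holds an amount of \emph{credit} at each terminal, initially zero. At any moment of $I$, define
\[
R_I(x)=d\Bigl(x,\ \{r\}\cup\bigcup_{I'\supseteq I}S_{I'}\Bigr).
\]
This function is $1$-Lipschitz in $x$ and nonincreasing over time. We write $R^0_I$ for its value at the start of $I$.

For a request $u$, let $\rho_\ell(u)$ be the value of $R_{I_\ell(u)}(v_u)$ at the arrival of $u$. We drop $u$ from the notation when it is clear. Note that
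\[
\rho_1\le\rho_2\le\dots\le\rho_L\le d(v,r).
\]
If $\rho_1=0$, then $v$ is the root or a site of a current interval, and we do nothing. We delete such requests from the analysis. Every other request is served by Algorithm~\ref{alg:credit}, which takes \emph{rates} $w_1(u),\dots,w_L(u)\ge1$ as input.

\begin{algorithm}[H]
\caption{Serving a request $u$ at vertex $v$}\label{alg:credit}
\begin{algorithmic}[1]
\State For each $\ell$, let $c_\ell$ be the total credit of $I_\ell$ in $B(v,\rho_\ell/4)$
\State Let $m$ be a level minimizing $(C_m\rho_m-c_m)/w_m$
\State $y_u\gets\max\{0,\ (C_m\rho_m-c_m)/w_m\}$
\State For each $\ell$, deposit $w_\ell\, y_u$ credit for $I_\ell$ at $v$
\State Lease for $I_m$ a shortest path from $v$ to $\{r\}\cup S_{I_m}\cup\dots\cup S_{I_L}$
\State Add $v$ to $S_{I_m}$, and erase all credit of $I_m$ in $B(v,\rho_m/4)$
\end{algorithmic}
\end{algorithm}

We call $Y=\sum_u y_u$ the \emph{dual value}. The leased path costs $C_m\rho_m$, and at least this much credit is erased. This gives the following.

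\begin{observation}\label{ob:credit}
$\ALG\le\sum_u\sum_\ell w_\ell(u)\,y_u$.
\end{observation}

The next lemma limits the credit deposited near any one point at any one scale.

\begin{lemma}\label{lem:local}
Fix an interval $I$ of level $\ell$, a point $x$, and an integer $j$. Let $U$ be the set of requests $u\in I$ such that $\rho_\ell(u)$ has scale $j$ and $d(v_u,x)\le\rho_\ell(u)/16$. Then
\[
\sum_{u\in U}w_\ell(u)\,y_u\le 2^{j+1}C_I,
\qquad\text{and hence}\qquad
\sum_{u\in U}\frac{w_\ell(u)\,y_u}{\rho_\ell(u)}\le 2C_I .
\]
\end{lemma}

\begin{proof}
Let $u^*$ be the last request in $U$ with $y_{u^*}>0$; if there is none, we are done. Every $u\in U$ has $d(v_u,x)\le 2^j/8$, so $d(v_u,v_{u^*})\le 2^j/4\le\rho_\ell(u^*)/4$.

We claim that no deposit for $I$ made by an earlier request $u\in U$ has been erased when $u^*$ arrives. Suppose that one was erased when a site $s$ was added to $S_I$. Just before this addition,
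\[
d(s,v_u)\le R_I(s)/4\le\bigl(R_I(v_u)+d(s,v_u)\bigr)/4 .
\]
Thus $d(s,v_u)\le R_I(v_u)/3<2^{j+1}/3$. But then $\rho_\ell(u^*)\le d(v_{u^*},s)<2^j/4+2^{j+1}/3<2^j$, a contradiction.

So, just after $u^*$ makes its deposit, all the credit in question lies in $B(v_{u^*},\rho_\ell(u^*)/4)$. Since $y_{u^*}>0$, the choice of $y_{u^*}$ ensures that this ball holds at most $C_I\rho_\ell(u^*)\le2^{j+1}C_I$ credit of $I$.
\end{proof}

\section{Our Online Algorithm}\label{sec:alg}

In this section we prove the following version of Theorem~\ref{thm:main}, which assumes an upper bound on $\log k$. Write $F(h)=(\log h\cdot\log\log h)^2$.

\begin{theorem}\label{thm:full}
Given an integer $h\ge\max\{60,\log(kL)\}$, the rates in Algorithm~\ref{alg:credit} can be chosen online so that its solution is feasible and
\[
\ALG\le O\bigl(L+F(h)\log k\bigr)\cdot\OPT .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:full}]
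Start with $h=60L$. Whenever a new terminal would violate $\log(kL)\le h$, where $k$ counts all terminals seen so far, double $h$ and restart with no sites and no credit. The optimum for each run is at most $\OPT$.

Suppose that no restart occurs. If $L\le\log^2k$, then $F(60L)=O(F(\log k))$. Otherwise $F(60L)\log k\le F(60L)\sqrt L=O(L)$. In both cases the ratio is $O(L+F(\log k)\log k)$.

Now suppose that the final value is $H\ge120L$. Then $\log(kL)>H/2$, so $H\le4\log k$. The run with parameter $h$ costs $O(hF(h))\cdot\OPT$. These bounds sum to $O(HF(H))\cdot\OPT=O(F(\log k)\log k)\cdot\OPT$.

The rates defined below are integers of polynomial size, computed from shortest-path distances. Hence the algorithm runs in polynomial time.
\end{proof}

We define the rates in Section~\ref{sec:rates} and check feasibility in Section~\ref{sec:feasible}. Section~\ref{sec:cost} shows that $\ALG\le O(L+F(h)\log k)\cdot Y$, and Sections~\ref{sec:dual} and~\ref{sec:measures} show that $Y=O(\OPT)$. Together these prove Theorem~\ref{thm:full}.

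\subsection{Choosing the Rates}\label{sec:rates}

Set
\[
g=\lceil\log(h+1)\rceil,\qquad b=\lceil\log(g+1)\rceil,\qquad a=gb,\qquad\beta=ag .
\]
Note that $b\ge3$, $a\le h$, and $\beta b=O(F(h))$.

At any moment of $I$, the \emph{progress} of $I$ at a point $x$ with $R_I^0(x)>0$ is
\[
\phi_I(x)=\log\bigl(R^0_I(x)/R_I(x)\bigr)\in[0,\infty].
\]
It is nondecreasing over time. For a request $u$ at $v$ and a level $\ell$, define:
\begin{itemize}
\item the \emph{initial radius} $\sigma_\ell=R^0_{I_\ell}(v)$;
\item the \emph{current progress} $P_\ell=\log(\sigma_\ell/\rho_\ell)$, which is $\phi_{I_\ell}(v)$ at the arrival of $u$;
\item the \emph{lagged progress} $Q_\ell$, which is $\phi_{I_\ell}(v)$ at the start of $I_{\ell-b}$ if $\ell>b$, and at the arrival of $u$ if $\ell\le b$.
\end{itemize}
Thus $0\le Q_\ell\le P_\ell$. Our algorithm is Algorithm~\ref{alg:credit} with the rates
\[
w_\ell=\begin{cases}1&\text{if }Q_\ell<20,\\ \beta\lceil Q_\ell\rceil&\text{if }Q_\ell\ge20.\end{cases}
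\]
In the second case we say that level $\ell$ is \emph{boosted} for $u$. We record two properties of progress.

\begin{observation}\label{ob:overlap}
For a fixed request, every real number lies in at most $b$ of the ranges $(\log\sigma_\ell-Q_\ell,\ \log\sigma_\ell]$.
\end{observation}

\begin{proof}
Let $m\le\ell-b$. The interval $I_m$ starts no earlier than $I_{\ell-b}$, and $R_{I_m}\le R_{I_\ell}$ at each of its moments. So $\log\sigma_m\le\log\sigma_\ell-Q_\ell$, and the ranges of $m$ and $\ell$ are disjoint.
\end{proof}

\begin{observation}\label{ob:near}
Let $I=I_\ell(u)$ and $d(x,v_u)\le\rho_\ell(u)/16$. At every moment of $I$ up to the arrival of $u$,
\[
\tfrac{15}{16}R_I(v_u)\le R_I(x)\le\tfrac{17}{16}R_I(v_u)
\qquad\text{and}\qquad
|\phi_I(x)-\phi_I(v_u)|\le\tfrac12 .
\]
\end{observation}

\begin{proof}
At these moments $R_I(v_u)\ge\rho_\ell(u)$, and $R_I$ is $1$-Lipschitz. The second claim follows because $\log(17/15)\le1/2$.
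\end{proof}

\subsection{Feasibility}\label{sec:feasible}

Every site in $S_I$ stays connected to $r$ until $I$ expires. Indeed, when it is added, it is joined by a path leased for $I$ to the root or to an earlier site of an interval containing $I$, so the claim follows by induction. After a request is served, its vertex is the root or a site of a current interval. Hence the solution is feasible.

\subsection{Leasing Cost}\label{sec:cost}

Let $N(x,s)=|T\cap B(x,s)|$. Here $T$ is the final terminal set, which is used only in the analysis. A level $\ell$ that is boosted for $u$ is \emph{regular} if
\[
N(v,4\sigma_\ell)\ge2^{P_\ell/2}\,N(v,\rho_\ell/16),
\]
and \emph{concentrated} otherwise. We bound the credit of the two kinds separately.

\begin{lemma}\label{lem:regular}
For every request, the rates of its regular levels sum to at most $16\beta b\log k$.
\end{lemma}

\begin{proof}
The function $s\mapsto\log N(v,2^s)$ is nondecreasing and takes values in $[0,\log k]$. For a regular level $\ell$, consider the range $K_\ell=(\log\rho_\ell-4,\ \log\sigma_\ell+2]$. Its length is $P_\ell+6\le2P_\ell$, so the function increases across $K_\ell$ by at least a quarter of this length.

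A minimal subfamily of the ranges $K_\ell$ with the same union covers each number at most twice. Hence the union has length at most $8\log k$. Each $K_\ell$ contains $(\log\sigma_\ell-Q_\ell,\ \log\sigma_\ell]$, so by Observation~\ref{ob:overlap} the values $Q_\ell$ of the regular levels sum to at most $8b\log k$. Finally, $w_\ell\le2\beta Q_\ell$.
\end{proof}

\begin{lemma}\label{lem:concentrated}
The total credit deposited at concentrated levels is at most $\ALG/2$.
\end{lemma}

\begin{proof}
For an interval $I$, consider the paths that requests $u\in I$ lease for $I$ or for its ancestors. Let $\pi_I$ be the sum of their length measures. A path that $u$ leases at level $m$ is counted in $\pi_I$ exactly for $I=I_1(u),\dots,I_m(u)$. Since prices grow geometrically,
\begin{equation}\label{eq:pi}
\sum_I C_I|\pi_I|\le2\,\ALG .
\end{equation}

Fix $I$ of level $\ell$, and omit the subscript $\ell$. Let $U$ be the set of requests in $I$ for which this level is concentrated. Each $u\in U$ has $\rho\le2^{-20}\sigma$. Start at the site nearest to $v$ among those defining $R_I$ at the arrival of $u$, and follow the leased paths from site to earlier site. We eventually reach the root or a site that existed at the start of $I$, and this point is at distance at least $\sigma$ from $v$. Therefore $\pi_I(B(v,\sigma/2))\ge\sigma/2-\rho\ge\sigma/4$, and
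\begin{equation}\label{eq:spread}
\sum_{u\in U}w(u)\,y_u\le\int\sum_{u\in U_x}\frac{4\,w(u)\,y_u}{\sigma(u)}\,d\pi_I(x),
\qquad U_x=\{u\in U: d(v_u,x)\le\sigma(u)/2\}.
\end{equation}

Fix $x$ with $U_x\neq\emptyset$, and let $s=R^0_I(x)$ and $M=N(x,2s)$. Each $u\in U_x$ has $2s/3\le\sigma\le2s$, and so
\[
B(v,\rho/16)\subseteq B(x,2s)\subseteq B(v,4\sigma).
\]
Consider the requests of $U_x$ for which $\rho$ has scale $j$. Since the level is concentrated, each of them satisfies
\[
N(v,\rho/16)\ge M\sqrt{\rho/\sigma}\ge M\sqrt{2^j/(2s)} .
\]
Apply Lemma~\ref{lem:local} at each of the $M\ge1$ terminals in $B(x,2s)$ and add up. This shows that the sum of $w\,y_u\,N(v,\rho/16)$ over these requests is at most $M2^{j+1}C_I$. Their total credit is therefore at most $2C_I\sqrt{2^j\cdot2s}$.

Only scales with $2^j\le2^{-20}\cdot2s$ occur. Summing the geometric series, the total credit of $U_x$ is at most $14\cdot2^{-10}\,C_I\,s$. Since $4/\sigma\le6/s$, the integrand in~\eqref{eq:spread} is at most $84\cdot2^{-10}C_I\le C_I/4$. The lemma follows from~\eqref{eq:pi}.
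\end{proof}

Levels that are not boosted receive at most $LY$ credit in total. By Observation~\ref{ob:credit} and the two lemmas, $\ALG\le(L+16\beta b\log k)\,Y+\ALG/2$. Hence
\[
\ALG\le O\bigl(L+F(h)\log k\bigr)\cdot Y .
\]

\subsection{Dual Value}\label{sec:dual}

It remains to show that $Y=O(\OPT)$. For a request $u$ and a level $\ell$, let
\[
Z_\ell=\min\{P_\ell,h\}-2Q_\ell .
\]
This quantity is large when most of the progress is too recent to affect the rate. Call the level \emph{early} if $P_\ell<60$, and \emph{late} if $P_\ell\ge60$ and $Z_\ell\le20$. Define
\[
\alpha_\ell(u)=\begin{cases}1&\text{if $\ell$ is early},\\ a&\text{if $\ell$ is late},\\ 0&\text{otherwise}.\end{cases}
\]
In particular, $Z_\ell\le20$ implies $\alpha_\ell\ge1$. A late level has $Q_\ell\ge\min\{P_\ell,h\}/3\ge20$, so it is boosted and
\begin{equation}\label{eq:late}
w_\ell\ge\beta\min\{P_\ell,h\}/3 .
\end{equation}

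Given a measure $\mu_I$ for each interval $I$, define the cost of the family and its \emph{densities} by
\[
\cost(\mu)=\sum_IC_I|\mu_I|,
\qquad
\delta_\ell(u)=\frac{\mu_{I_\ell(u)}\bigl(B(v_u,\rho_\ell(u)/16)\bigr)}{\rho_\ell(u)} .
\]
Let $\eps=2^{-14}$. The following theorem, proved in Section~\ref{sec:measures}, provides the mass to which we charge.

\begin{theorem}\label{thm:measures}
There are measures $\mu_I$ with $\cost(\mu)\le2\,\OPT$ such that every request $u$ satisfies
\[
\sum_\ell\alpha_\ell(u)\,\delta_\ell(u)\ge\eps .
\]
\end{theorem}

\begin{lemma}\label{lem:dual}
$Y=O(\OPT)$.
\end{lemma}

\begin{proof}
Take the measures of Theorem~\ref{thm:measures}. We first truncate the densities of late levels with $P_\ell\ge h$. For these, let $\delta'_\ell=0$ if $\delta_\ell<\eps/(2aL)$, and $\delta'_\ell=\min\{1,\delta_\ell\}$ otherwise. For all other levels let $\delta'_\ell=\delta_\ell$. Every request still satisfies $\sum_\ell\alpha_\ell\delta'_\ell\ge\eps/2$: a capped term is at least $1$ by itself, and the deleted terms sum to at most $\eps/2$. It therefore suffices to prove, for each interval $I$ of level $\ell$, that
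\begin{equation}\label{eq:load}
\sum_{u\in I}y_u\,\alpha_\ell(u)\,\delta'_\ell(u)\le390\,C_I|\mu_I| .
\end{equation}
Indeed, summing over $I$ then gives $\eps Y/2\le780\,\OPT$. We may assume that $|\mu_I|>0$.

Fix an integer $i\ge0$ and a point $x$. Consider the requests in $I$ with $\lfloor P_\ell\rfloor=i$ and $d(v,x)\le\rho_\ell/16$. By Observation~\ref{ob:near}, their radii $\rho_\ell$ lie between $\frac{16}{17}2^{-i-1}R^0_I(x)$ and $\frac{16}{15}2^{-i}R^0_I(x)$, so they have at most three scales. Applying Lemma~\ref{lem:local} and integrating over $x$ with respect to $\mu_I$ gives
\begin{equation}\label{eq:oneP}
\sum_{u\in I:\ \lfloor P_\ell(u)\rfloor=i}w_\ell(u)\,y_u\,\delta_\ell(u)\le6\,C_I|\mu_I| .
\end{equation}

\medskip\noindent\underline{Early levels.}
Summing~\eqref{eq:oneP} over $i<60$, their contribution to~\eqref{eq:load} is at most $360\,C_I|\mu_I|$.

\medskip\noindent\underline{Late levels with $P_\ell<h$.}
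By~\eqref{eq:late} and~\eqref{eq:oneP}, they contribute at most
\[
\sum_{i=60}^{h}\frac{3a}{\beta i}\cdot6\,C_I|\mu_I|\le\frac{18\ln h}{g}\,C_I|\mu_I|\le18\,C_I|\mu_I| .
\]

\medskip\noindent\underline{Late levels with $P_\ell\ge h$.}
Let $W_j$ be the sum of $w_\ell\,y_u\,\delta'_\ell$ over these requests for which $\rho_\ell$ has scale $j$. We have three bounds.
\begin{itemize}
\item $W_j\le2C_I|\mu_I|$, by integrating Lemma~\ref{lem:local}.
\item $W_j\le k\,2^{j+1}C_I$, by applying Lemma~\ref{lem:local} at each terminal and using $\delta'_\ell\le1$.
\item $W_j=0$ if $2^j>2aL|\mu_I|/\eps$, by the truncation.
\end{itemize}
The scales with $2^j\le|\mu_I|/k$ contribute at most $4C_I|\mu_I|$ in total. The number of other scales with $W_j>0$ is at most $\log(2akL/\eps)+1\le h+\log a+16\le2h-2$. Thus $\sum_jW_j\le4h\,C_I|\mu_I|$. By~\eqref{eq:late}, the contribution to~\eqref{eq:load} is at most $\frac{3a}{\beta h}\sum_jW_j\le12\,C_I|\mu_I|$.

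\medskip
Adding the three contributions proves~\eqref{eq:load}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:measures}}\label{sec:measures}

Let $\nu_I$ be the length measure of the edges that an optimal solution leases for $I$, so that $\cost(\nu)=\OPT$. For a request $u$ and a level $\ell$, define the \emph{inner ball}
\[
B_\ell(u)=B\bigl(v_u,\rho_\ell(u)/128\bigr).
\]
The optimal solution connects $v_u$ to $r$, and $\rho_\ell(u)\le d(v_u,r)$. Hence
\begin{equation}\label{eq:cross}
\sum_{m=1}^L\nu_{I_m(u)}\bigl(B_\ell(u)\bigr)\ge\rho_\ell(u)/128 .
\end{equation}

\paragraph{Construction of the Measures.}
We proceed from the highest level down. Let $J$ be an interval of level $m$, and suppose that the measures of its ancestors are defined. Call a request $u\in J$ \emph{$J$-light} if
\[
\sum_{\ell>m}\alpha_\ell(u)\,\delta_\ell(u)<\eps .
\]
This condition involves only the measures already defined.

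Call a level $\ell$ \emph{rushed} for $u$ if $Z_\ell(u)>10$. A rushed level has $\ell>b$, since otherwise $Q_\ell=P_\ell$. A level that is not rushed has $\alpha_\ell\ge1$.

For each $J$-light request $u$ and each $\ell>m$, we define a \emph{copying weight} $\omega_{\ell,m}(u)\in[0,1]$. If $\ell$ is rushed for $u$, the weight is $1$ when $m=\ell-b$ and $0$ otherwise. If $\ell$ is not rushed, then
\begin{equation}\label{eq:omega}
\omega_{\ell,m}(u)=\min\left\{1,\ \left(\frac{512\,\mu_J(B_\ell(u))}{\rho_\ell(u)}-\frac{\mathbf 1[\ell-m\le g]}{g}\right)^{+}\right\},
\end{equation}
where $t^+=\max\{t,0\}$. For the ancestor $I$ of level $\ell$, let
\[
f_{I,J}(x)=\max\bigl\{\omega_{\ell,m}(u): u\text{ is $J$-light and }x\in B_\ell(u)\bigr\},
\]
where an empty maximum is $0$. Writing $f\cdot\mu$ for the measure with density $f$ with respect to $\mu$, we require
\begin{equation}\label{eq:mu}
\mu_J=\nu_J+\sum_{I\supsetneq J}f_{I,J}\cdot\mu_I .
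\end{equation}

The weights depend on $\mu_J$, so~\eqref{eq:mu} is a fixed-point equation. To solve it, start with $\mu_J=\nu_J$, and alternately recompute the weights and the measure. There are finitely many weights. They never decrease and are at most $1$, so they converge. Both updates are continuous, so the limit satisfies~\eqref{eq:omega} and~\eqref{eq:mu}. All the resulting measures are finite.

\paragraph{Every Request Sees Enough Mass.}

\begin{lemma}\label{lem:cover}
Every request $u$ satisfies $\sum_\ell\alpha_\ell(u)\,\delta_\ell(u)\ge\eps$.
\end{lemma}

\begin{proof}
Suppose not. Then $u$ is $I_m(u)$-light for every $m$. Write $\mu_m$ and $\nu_m$ for the measures of $I_m(u)$. We prove by downward induction on $\ell$ that
\begin{equation}\label{eq:flow}
\sum_{m<\ell}\omega_{\ell,m}(u)\ge1 .
\end{equation}
For $\ell=1$ the sum is empty, which gives a contradiction.

If $\ell$ is rushed, then~\eqref{eq:flow} holds by definition. Otherwise let $B=B_\ell(u)$. Since $B\subseteq B_{\ell'}(u)$ for all $\ell'>\ell$, equation~\eqref{eq:mu} gives, for every $m$,
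\[
\mu_m(B)\ge\nu_m(B)+\sum_{\ell'>\max\{m,\ell\}}\omega_{\ell',m}(u)\,\mu_{\ell'}(B).
\]
Sum over $m$, and use~\eqref{eq:cross} and the induction hypothesis for each $\ell'>\ell$. We get
\[
\sum_{m}\mu_m(B)\ge\rho_\ell/128+\sum_{\ell'>\ell}\mu_{\ell'}(B),
\qquad\text{that is,}\qquad
\sum_{m\le\ell}\mu_m(B)\ge\rho_\ell/128 .
\]
Since $\alpha_\ell\ge1$, we have $\mu_\ell(B)\le\delta_\ell\rho_\ell<\eps\rho_\ell\le\rho_\ell/256$. Hence $\sum_{m<\ell}512\,\mu_m(B)/\rho_\ell\ge2$. The terms subtracted in~\eqref{eq:omega} sum to at most $1$ over all $m$. So either some weight equals $1$, or no weight is capped and their sum is at least $1$. This proves~\eqref{eq:flow}.
\end{proof}

\paragraph{The Cost of the Copies.}

\begin{lemma}\label{lem:copies}
$\displaystyle\sum_J\sum_{I\supsetneq J}C_J\int f_{I,J}\,d\mu_I\le\cost(\mu)/2$.
\end{lemma}

\begin{proof}
Throughout, $I$ has level $\ell$ and $J\subsetneq I$ has level $m$. For each triple $(I,J,x)$ with $f_{I,J}(x)>0$, its \emph{witness} is the first request $u$ attaining the maximum that defines $f_{I,J}(x)$. Assign the triple to the first of the following cases that applies.
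\begin{enumerate}
\item Level $\ell$ is rushed for $u$.
\item $\rho_\ell(u)\ge L|\mu_I|/\eps$.
\item The scale of $R_I(x)$ is the same at all moments of $J$.
\item Level $\ell$ is early for $u$.
\item Level $\ell$ is late for $u$, and $\ell-m>g$.
\item Level $\ell$ is late for $u$, and $\ell-m\le g$.
\end{enumerate}
The cases are exhaustive, since a level that is not rushed is early or late. We charge Cases 1, 4, and 5 to $C_I|\mu_I|$, and Cases 2, 3, and 6 to $C_J|\mu_J|$. Outside Case 1, the witness satisfies
\begin{equation}\label{eq:witness}
\delta_\ell(u)<\frac{\eps}{\alpha_\ell(u)}\le\eps
\qquad\text{and}\qquad
f_{I,J}(x)\le\frac{512\,\mu_J(B_\ell(u))}{\rho_\ell(u)} .
\end{equation}

\medskip\noindent\underline{Case 1.}
Here $m=\ell-b$, so $Q_\ell(u)$ is measured at the start of $J$. Fix $I$ and $x$, and let $\psi=\min\{\phi_I(x),h\}$. By Observation~\ref{ob:near}, $\psi\le Q_\ell(u)+\frac12$ at the start of $J$, and
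\[
\psi\ge\min\{P_\ell(u),h\}-\tfrac12>2Q_\ell(u)+9
\]
at the end of $J$. Thus $1+\psi$ at least doubles during $J$. This quantity never decreases during $I$ and lies in $[1,h+1]$, so there are at most $g$ such intervals $J$. The total cost for a fixed $I$ is at most
\[
g\,\Gamma^{-b}\,C_I|\mu_I|\le C_I|\mu_I|/\Gamma .
\]

\medskip\noindent\underline{Case 2.}
Fix $J$. By~\eqref{eq:witness}, each ancestor contributes mass at most $512\,\eps\,|\mu_J|/L$. The total cost for $J$ is at most $512\,\eps\,C_J|\mu_J|=C_J|\mu_J|/32$.

\medskip\noindent\underline{Case 3.}
Fix $J$. For a point $z$ and an ancestor $I$, let $A_I(z)$ be the set of points $x$ such that $(I,J,x)$ is in Case 3 and its witness $u_x$ has $z\in B_\ell(u_x)$. By~\eqref{eq:witness} and an exchange of integrals, the mass copied to $J$ in this case is at most
\begin{equation}\label{eq:stable}
512\int\left(\sum_{I\supsetneq J}\int_{A_I(z)}\frac{d\mu_I(x)}{\rho_\ell(u_x)}\right)d\mu_J(z).
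\end{equation}
We show that the expression in parentheses is at most $3\eps$.

Fix $z$ for which some $A_I(z)$ is nonempty. Take the lowest such ancestor, and let $u^*$ be the witness of one of the points in its set. The inner balls of $u^*$ grow with the level, so $z\in B_\ell(u^*)$ for every ancestor $I$ with $A_I(z)\ne\emptyset$.

Consider such an $I$ and a point $x\in A_I(z)$. Write $u=u_x$, $\rho=\rho_\ell(u)$, and $\rho^*=\rho_\ell(u^*)$. Going through $z$ shows that
\[
d(x,v_{u^*})\le\rho/64+\rho^*/128 .
\]
At the arrival of $u$, we have $|R_I(x)-\rho|\le\rho/128$. Since $R_I(x)$ keeps its scale during $J$, it lies in $[127\rho/256,\ 129\rho/64]$ at the arrival of $u^*$. At that moment it differs from $\rho^*$ by at most $d(x,v_{u^*})$. It follows that
\[
\rho^*/3\le\rho\le3\rho^*,
\qquad\text{and so}\qquad
d(x,v_{u^*})\le7\rho^*/128\le\rho^*/16 .
\]
Therefore the inner integral for $I$ in~\eqref{eq:stable} is at most $3\,\delta_\ell(u^*)$.

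Next we check that $\alpha_\ell(u^*)\ge1$. Observation~\ref{ob:near} applies to $x$ with both $u$ and $u^*$, and $\phi_I(x)$ changes by at most $1$ during $J$. The moments that define $P_\ell(u)$ and $P_\ell(u^*)$ both belong to $J$. The moments that define $Q_\ell(u)$ and $Q_\ell(u^*)$ coincide if $m\le\ell-b$, and both belong to $J$ otherwise. So the two values of $P_\ell$ differ by at most $2$, and the same holds for $Q_\ell$. This gives $Z_\ell(u^*)\le Z_\ell(u)+6\le16$, as required.

Since $u^*$ is $J$-light, the expression in parentheses is at most $3\sum_{\ell>m}\alpha_\ell(u^*)\,\delta_\ell(u^*)<3\eps$. The total cost for $J$ is at most $3\,C_J|\mu_J|/32$.

\medskip\noindent\underline{Cases 4 and 5.}
Fix $I$. Define the scale of a triple $(I,J,x)$ to be the scale of $R_I(x)$ at the arrival of its witness. If this scale is $j$ and Case 3 does not apply, then $J$ contains either the request that brings $R_I(x)$ into scale $j$ or the request that takes it out of scale $j$. Hence, for fixed $x$, $j$, and $m$, at most two intervals $J$ give such a triple.

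In Case 4, Observation~\ref{ob:near} gives $\phi_I(x)<61$ at the arrival of the witness. So at most $62$ scales occur for each $x$. The total cost for $I$ is at most
\[
124\,|\mu_I|\sum_{m<\ell}C_m\le\frac{124}{\Gamma-1}\,C_I|\mu_I| .
\]

In Case 5, let $X_j$ be the set of points that occur in a triple of scale $j$. The witness of such a triple has $2^{j-1}\le\rho_\ell(u)\le2^{j+2}$. By~\eqref{eq:witness}, its inner ball has $\mu_I$-mass at most $\eps\,2^{j+2}\le2^j$. Keeping only the largest such ball around each terminal, we obtain $\mu_I(X_j)\le k\,2^j$. Also, $X_j$ is empty unless $2^j<2L|\mu_I|/\eps$, because Case 2 does not apply. Use the bound $k\,2^j$ when $2^j\le|\mu_I|/k$, and the bound $|\mu_I|$ for the other scales. This gives
\[
\sum_j\mu_I(X_j)\le\bigl(3+\log(2kL/\eps)\bigr)|\mu_I|\le2h\,|\mu_I| .
\]
Since $\Gamma^g\ge h$, the total cost for $I$ is at most
\[
4h\,|\mu_I|\sum_{m<\ell-g}C_m\le\frac{4h\,\Gamma^{-g}}{\Gamma-1}\,C_I|\mu_I|\le\frac{4}{\Gamma-1}\,C_I|\mu_I| .
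\]

\medskip\noindent\underline{Case 6.}
Fix $I$ and $J$. For $\lambda\in(0,1)$, let $V_\lambda$ be the set of points in this case with $f_{I,J}(x)>\lambda$. It is covered by the inner balls of finitely many witnesses. By~\eqref{eq:omega} and~\eqref{eq:witness}, each of these witnesses satisfies
\[
\rho_\ell(u)\le\frac{512\,\mu_J(B_\ell(u))}{\lambda+1/g}
\qquad\text{and}\qquad
\delta_\ell(u)\le\frac{\eps}{a} .
\]
Greedily choose pairwise disjoint inner balls in order of decreasing radius. After their radii are tripled, the chosen balls cover $V_\lambda$. A tripled ball has radius at most $\rho_\ell(u)/16$, so its $\mu_I$-mass is at most $\eps\rho_\ell(u)/a$. By disjointness,
\[
\mu_I(V_\lambda)\le\frac{512\,\eps}{a}\cdot\frac{|\mu_J|}{\lambda+1/g} .
\]
Integrating over $\lambda$, the mass copied from $I$ to $J$ in this case is at most
\[
\frac{\ln(g+1)}{32a}\,|\mu_J|\le\frac{|\mu_J|}{32g} .
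\]
At most $g$ ancestors have $\ell-m\le g$, so the total cost for $J$ is at most $C_J|\mu_J|/32$.

\medskip
Summing over all cases and intervals, the copies cost at most
\[
\left(\frac{129}{\Gamma-1}+\frac{5}{32}\right)\cost(\mu)\le\frac{\cost(\mu)}{2}. \qedhere
\]
\end{proof}

\paragraph{Completing the Proof.}
By~\eqref{eq:mu} and Lemma~\ref{lem:copies}, $\cost(\mu)\le\OPT+\cost(\mu)/2$. Since $\cost(\mu)$ is finite, it is at most $2\,\OPT$. Together with Lemma~\ref{lem:cover}, this proves Theorem~\ref{thm:measures}. \qed

\section{Conclusion}\label{sec:conclusion}

We have determined the deterministic competitive ratio of online Steiner tree leasing up to a factor $(\log\log k)^{2+o(1)}$, and up to a constant factor when $L\ge\log k\cdot(\log\log k)^3$. Three questions remain.

\begin{question}
Is the deterministic ratio $\Theta(L+\log k)$ for all $L$ and $k$?
\end{question}

\begin{question}
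Can a randomized algorithm achieve ratio $O(\log L+\log k)$?
\end{question}

\begin{question}
Does a nearly additive bound hold for Steiner forest leasing, where each request asks to connect a pair of vertices?
\end{question}

\appendix

\section{Requests with Penalties}\label{app:penalties}

Suppose that each request $u$ arrives with a penalty $p_u\ge0$, which may be paid instead of connecting $v_u$. We modify Algorithm~\ref{alg:credit} as follows. If $p_u$ is smaller than the computed value of $y_u$, we set $y_u=p_u$, make the deposits, and pay the penalty. In this case we lease no path, add no site, and erase no credit.

The penalties paid total at most $Y$. Observation~\ref{ob:credit}, Lemma~\ref{lem:local}, and Section~\ref{sec:cost} apply unchanged to the leasing cost. The measures are built from the leases of an optimal solution as before, and Lemma~\ref{lem:copies} still holds. Inequality~\eqref{eq:cross}, and hence Lemma~\ref{lem:cover}, holds for every request that the optimum connects. The proof of Lemma~\ref{lem:dual} then bounds the dual value of these requests by $O(\OPT)$. Each remaining request has $y_u\le p_u$, and the optimum pays $p_u$ for it. So $Y=O(\OPT)$, and the ratio in Theorem~\ref{thm:main} is unchanged.

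\end{document}
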